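\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sf}{\mathbb S}
\newcommand{\D}{{\rm D}}
\newcommand{\HH}{{\rm H}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\AVR}{{\rm AVR}(g)}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\jump}[1]{\big[\!\big[#1\big]\!\big]}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[$L^p$ Willmore-type inequalities]{$L^p$ Willmore-type inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature}
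\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a complete noncompact manifold of dimension $n\geq3$ with $\ric\geq0$ and Euclidean volume growth. We show that every bounded open set $\Omega\subset M$ with smooth boundary satisfies
\[
\int_{\pa\Omega}\Big|\frac{\HH}{n-1}\Big|^{p}\dd\sigma\,\geq\,\big(\AVR\,|\Sf^{n-1}|\big)^{\frac p{n-1}}\,|\pa\Omega|^{1-\frac p{n-1}}
\]
for $p\geq n/2$ if $n\geq4$, and for $p\geq16/9$ if $n=3$. Equality characterises truncated cones. The case $p=n-1$ is the Willmore-type inequality of Agostiniani, Fogagnolo and Mazzieri. The range of exponents is optimal up to an absolute factor: there is $c>0$ such that, for large $n$, the inequality can fail for all $1\leq p\leq cn$. The same construction produces strictly mean-convex domains violating the Minkowski inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}

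Two classical inequalities bound the mean curvature $\HH$ of a smooth bounded domain of $\R^n$ from below. The one of Willmore and Chen concerns $\int|\HH|^{n-1}$ and holds for every domain. The one of Minkowski compares $\int \HH$ with the area, and was originally stated for convex domains. Agostiniani, Fogagnolo and Mazzieri \cite[Theorem 1.1]{AFM} extended the former to complete noncompact manifolds $(M,g)$ with $\ric\geq0$ and Euclidean volume growth, that is, with positive asymptotic volume ratio
\[
\AVR=\lim_{r\to+\infty}\frac{n\,|B(O,r)|}{r^n\,|\Sf^{n-1}|}\,.
\]
They proved that every bounded open set $\Omega\subset M$ with smooth boundary satisfies
\begin{equation}\label{will}
\int_{\pa\Omega}\Big|\frac{\HH}{n-1}\Big|^{n-1}\dd\sigma\,\geq\,\AVR\,|\Sf^{n-1}|\,,
\end{equation}
with equality if and only if $(M\setminus\Omega,g)$ is isometric to
\begin{equation}\label{cone}
\Big([r_0,+\infty)\times\pa\Omega\,,\ \dd r^2+(r/r_0)^2g_{\pa\Omega}\Big),\qquad r_0=\bigg(\frac{|\pa\Omega|}{\AVR\,|\Sf^{n-1}|}\bigg)^{\frac1{n-1}}.
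\end{equation}
The inequality can also be derived from the Heintze--Karcher estimate \cite{HK}, see \cite{Wang} and \cite[Section 6]{Bre26}.

In terms of $r_0$, inequality \eqref{will} says that the $L^{n-1}$ average of $|\HH|/(n-1)$ is at least $1/r_0$. In this paper we ask for which exponents the same is true of the $L^p$ average, namely when
\begin{equation}\label{Lp}
\int_{\pa\Omega}\Big|\frac{\HH}{n-1}\Big|^{p}\dd\sigma\,\geq\,\big(\AVR\,|\Sf^{n-1}|\big)^{\frac p{n-1}}\,|\pa\Omega|^{1-\frac p{n-1}}.
\end{equation}
By H\"older's inequality, \eqref{Lp} becomes stronger as $p$ decreases. For $p=1$ it is the Minkowski inequality.

In $\R^n$, Case and Mengesha \cite{CM} recently proved \eqref{Lp} for $p\geq2$, by means of conformal invariance. In $\R^3$ the case $p=1$ has been settled by Li and Li \cite{LiLi}, Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LW}. Under the sole assumption $\ric\geq0$, the known results give up either the area or the constant. Benatti, Fogagnolo and Mazzieri \cite{BFM} proved \eqref{Lp} for $p=1$ with $|\pa\Omega|$ replaced by the area of the strictly outward minimising hull of $\Omega$, which can be much smaller; see also \cite{BPP}. Deng \cite[Theorem 1.3]{Deng} kept the full area for $p=2$, at the price of a dimensional factor on the right hand side. To our knowledge, \eqref{Lp} was not known in this generality for any $p<n-1$.

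\medskip
\noindent\emph{All manifolds below are connected, $n\geq3$, and $\Omega$ is nonempty.}
\medskip

Our main result is the following.

\begin{theorem}[$L^p$ Willmore-type inequality]\label{main}
Let $(M,g)$ be a complete noncompact Riemannian manifold with $\ric\geq0$ and Euclidean volume growth, and set
\[
p_3=\frac{16}9\,,\qquad\qquad p_n=\frac n2\quad\text{for }n\geq4\,.
\]
Then \eqref{Lp} holds for every $p\geq p_n$ and every bounded open set $\Omega\subset M$ with smooth boundary. Equality holds if and only if $(M\setminus\Omega,g)$ is isometric to the truncated cone \eqref{cone}.
\end{theorem}

Since $p_n<n-1$, this improves \eqref{will} in every dimension. No assumption is made on the sign of $\HH$, on the topology of $\Omega$, or on its hull. In dimension four we reach $p=2$, and so we obtain the optimal constants in \cite[Theorem 1.3 and Corollary 1.6]{Deng} for boundaries.

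\begin{corollary}\label{four}
In the setting of Theorem \ref{main}, let $n=4$. Then
\[
\int_{\pa\Omega}\HH^2\dd\sigma\geq9\,\big(\AVR\,|\Sf^3|\big)^{2/3}|\pa\Omega|^{1/3},
\]
and the smooth mean curvature flow of $\pa\Omega$ exists for a time at most $r_0^2/6$.
\end{corollary}

The statement one would most like to have is \eqref{Lp} in the whole range $p\geq1$, and the results recalled above may seem to support it. Our second theorem shows that it is false, and that the linear growth of $p_n$ cannot be avoided.

\begin{theorem}[Failure for small exponents]\label{fail}
There are absolute constants $c>0$ and $n_0\geq8$ with the following property. For every $n\geq n_0$, each of the situations below occurs for some complete metric on $\R^3\times\Sf^3\times\Sf^{n-6}$ with $\ric\geq0$ and Euclidean volume growth, and some bounded open set $\Omega$ with smooth connected boundary.
\begin{enumerate}
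\item[(i)] Inequality \eqref{Lp} fails for every $1\leq p\leq cn$.
\item[(ii)] One has $\HH>0$ on $\pa\Omega$, and
\[
\int_{\pa\Omega}\frac{\HH}{n-1}\dd\sigma\,<\,\big(\AVR\,|\Sf^{n-1}|\big)^{\frac1{n-1}}\,|\pa\Omega|^{\frac{n-2}{n-1}}.
\]
\end{enumerate}
\end{theorem}

By (ii), the hull cannot be removed from the Minkowski inequality of \cite{BFM}, even for mean-convex domains. By (i), the Euclidean inequality of \cite{CM} does not extend to $\ric\geq0$ in high dimensions. The two theorems together determine the order of the threshold.

\begin{corollary}\label{threshold}
Let $p^*(n)$ be the infimum of the exponents $p\geq1$ for which \eqref{Lp} holds for all $n$-dimensional $(M,g)$ and $\Omega$ as in Theorem \ref{main}. Then $cn\leq p^*(n)\leq n/2$ for $n\geq n_0$.
\end{corollary}

\begin{remark}
We do not determine $p^*(n)$ exactly, and we do not compute $c$ or $n_0$. In particular, the range $1\leq p<p_n$ remains open in low dimensions. Theorem \ref{fail} says nothing about $\R^n$, where the case $p=1$, $n\geq4$ is open \cite{FM}.
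\end{remark}

The potentials used in \cite{AFM,BFM} live outside $\Omega$ and are constant on $\pa\Omega$. We use instead a potential defined on all of $M$, whose source is the area measure $\sigma_{\pa\Omega}$ of the boundary. It solves the viscous Hamilton--Jacobi equation
\begin{equation}\label{pb}
\Delta u=\frac n2\,|\D u|^{\beta}+s\,\sigma_{\pa\Omega}\quad\text{in }M,\qquad\qquad\beta=\frac n{n-2}\,,
\end{equation}
where the constant $s>0$ is part of the unknown. If $M\setminus\Omega$ is the cone \eqref{cone}, a solution is constant in $\Omega$ and has $\D u=r^{-(n-2)/2}\pa_r$ outside. For this solution the tensor
\begin{equation}\label{defE}
\E=\D\D u-|\D u|^\beta g+\frac n2\,|\D u|^{\beta-2}\dd u\otimes\!\dd u
\end{equation}
vanishes off $\pa\Omega$; the last term is understood to be zero at critical points. Let $\nu$ be the exterior unit normal, and let $\jump{\,\cdot\,}$ denote the trace on $\pa\Omega$ from outside minus the trace from inside. Theorem \ref{main} follows from the next statement by pointwise estimates.

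\begin{theorem}[Fundamental Integral Inequality]\label{fund}
In the setting of Theorem \ref{main}, there are $s>0$ and a Lipschitz solution $u$ to \eqref{pb} such that
\begin{equation}\label{fundf}
\int_{\pa\Omega}\jump{\,\HH\,u_\nu^2-(n-2)|\D u|^\beta u_\nu}\dd\sigma\,\geq\,\AVR\,|\Sf^{n-1}|+\int_{M\setminus\pa\Omega}\Big(|\E|^2+\ric(\D u,\D u)\Big)\dd\mu\,.
\end{equation}
\end{theorem}

Only the mean curvature appears in \eqref{fundf}, because the second fundamental form cancels when Reilly's formula \cite{Rei} is applied on both sides of a hypersurface. This cancellation is familiar from the eigenvalue estimate of Choi and Wang \cite{CW}. The closest precedent is the work of Deng \cite{Deng}, who exploits it for a potential with the same source $s\,\sigma_{\pa\Omega}$, solving an obstacle problem. The sharp constant comes from the choice of \eqref{pb}, and of a solution with the right decay. We select that solution as in the theory of ergodic problems \cite{LL,BM}.

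The examples of Theorem \ref{fail} consist of two nearly parallel sheets in a thin cone, joined by catenoidal necks. We deform the cross sections near the necks, preserving their volume form to first order. It is known from Perelman \cite{Per} and Colding--Naber \cite{CN} that such deformations can be made compatible with $\ric\geq0$ at a second order cost. The point here is that they unbalance the flux through a neck at first order.

The rest of the paper runs as follows. Section \ref{sec:pot} constructs the potential. Section \ref{sec:fund} proves Theorem \ref{fund}, and Section \ref{sec:main} derives Theorem \ref{main} and Corollary \ref{four}. Section \ref{sec:fail}, which is independent of the others, contains the proof of Theorem \ref{fail}.

\section{Hamilton--Jacobi potentials of closed hypersurfaces}\label{sec:pot}

Until the end of Section \ref{sec:main}, $(M,g)$ and $\Omega$ are as in Theorem \ref{main}. We fix $O\in\Omega$ and write
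\[
\Sigma=\pa\Omega,\quad r=d(O,\cdot),\quad m=n-1,\quad a=\frac{n-2}2,\quad\Theta=\AVR\,|\Sf^{n-1}|,\quad F(\xi)=\frac n2|\xi|^\beta.
\]
The exponents satisfy $\beta-1=1/a$, $a(\beta+1)=m$ and $2a\beta=n$. By the Bishop--Gromov Theorem, $\Theta R^n/n\leq|B(x,R)|\leq|\Sf^{n-1}|R^n/n$ for all $x$ and $R$.

\subsection{Known results}
Besides the rigidity statement for \eqref{will} and standard elliptic theory \cite{GT}, we use the following facts.
\begin{enumerate}
\item[(A)] A bounded set of volume $\Theta\varrho^n/n$ has perimeter at least $\Theta\varrho^{m}$ \cite{Bre23}.
\item[(B)] The minimal positive Green's function satisfies $G(x,y)\leq C\,d(x,y)^{2-n}$ \cite{LY}. By the Cheng--Yau estimate \cite{CY}, also $|\D_xG(x,y)|\leq C\,d(x,y)^{1-n}$.
\item[(C)] On a complete manifold with $\ric\geq0$, the value of a nonnegative subharmonic function at the centre of a ball is at most a dimensional constant times its average on the ball \cite[Theorem 2.1]{LS}.
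\item[(D)] Inequality \eqref{will} holds for every closed hypersurface of $M$ \cite[Theorem 6.1]{Bre26}.
\end{enumerate}

\subsection{Regularity and gradient estimates}
Fix a compactly supported function $\phi$, smooth off $\Sigma$ and equal to $\frac12d(\cdot,\Sigma)$ near $\Sigma$. Then $\Delta\phi=\sigma_\Sigma+\phi_0$ with $\phi_0$ bounded. For a bounded function $f$, a solution to
\begin{equation}\label{pbf}
\Delta u=F(\D u)+s\,\sigma_\Sigma-f
\end{equation}
will mean a locally Lipschitz distributional solution. Equivalently, $w=u-s\phi$ solves
\begin{equation}\label{pbw}
\Delta w=F(\D w+s\D\phi)-s\phi_0-f\,.
\end{equation}
Hence $w\in W^{2,q}_{\rm loc}$ for every $q<\infty$, and in particular $w\in C^1$. So $\D u$ has continuous traces on both sides of $\Sigma$, the tangential gradient $\D^Tu$ does not jump, and
\begin{equation}\label{jump}
\jump{u_\nu}=s\,.
\end{equation}
If $f$ is smooth, Schauder theory gives $u\in C^3$ off $\Sigma$, since $F'$ is locally H\"older continuous.

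The first estimate is known \cite{Lions,BGV}, and we include its short proof.

\begin{lemma}\label{bern}
On a complete manifold with $\ric\geq0$, a solution to $\Delta u=F(\D u)$ in $B(x,R)$ satisfies $|\D u|(x)\leq C(n)R^{-a}$. In particular, entire solutions are constant.
\end{lemma}

\begin{proof}
Let $v=|\D u|^2$. Where $v>0$, Bochner's formula and $|\D\D u|^2\geq(\Delta u)^2/n$ give
\[
\tfrac12\Delta v\geq\tfrac n4v^\beta-Cv^{(\beta-1)/2}|\D v|\,.
\]
Shrinking $R$ slightly, we may assume that $v$ is bounded. Let $\eta=1-d(x,\cdot)^2/R^2$. By Laplacian comparison, $\Delta\eta\geq-2n/R^2$ in the barrier sense. At a positive maximum of $\eta^{2a}v$ we therefore have $|\D v|\leq Cv/(R\eta)$ and $\Delta v\leq Cv/(R\eta)^2$. It follows that $v^{(\beta-1)/2}\leq C/(R\eta)$ at that point, that is, $\eta^{2a}v\leq CR^{-2a}$.
\end{proof}

Near $\Sigma$ we use a blow-up argument of the kind found in \cite{PQS}. It needs no curvature assumption.

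\begin{lemma}\label{local}
Let $U$ be an open subset of a Riemannian manifold, containing $\supp\phi$. The solutions to \eqref{pbf} in $U$ with $|s|+\|f\|_\infty\leq\Lambda$ have $\D w$ uniformly bounded in $W^{1,q}_{\rm loc}(U)$, for every $q<\infty$.
\end{lemma}

\begin{proof}
By the $L^q$ estimates for \eqref{pbw}, it suffices to bound $|\D w|$ locally. Suppose that $|\D w_j|$ is unbounded on a small ball $B(x_0,\delta)$, with $B(x_0,2\delta)$ relatively compact in $U$. Let $x_j$ maximise $(2\delta-d(\cdot,x_0))|\D w_j|^{1/a}$, and set
\[
A_j=|\D w_j|(x_j),\qquad \ell_j=A_j^{-1/a},\qquad \delta_j=2\delta-d(x_j,x_0).
\]
Along a subsequence, $A_j\to\infty$ and $\delta_j/\ell_j\to\infty$. Moreover $|\D w_j|\leq2^aA_j$ on $B(x_j,\delta_j/2)$. In the metric $\ell_j^{-2}g$, the functions $\tilde w_j=(w_j-w_j(x_j))/(A_j\ell_j)$ satisfy
\[
\Delta\tilde w_j=F\big(\D\tilde w_j+O(A_j^{-1})\big)+O(A_j^{-\beta}),\qquad|\D\tilde w_j|\leq2^a,\qquad|\D\tilde w_j|(x_j)=1,
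\]
on balls of diverging radius. They subconverge in $C^1_{\rm loc}$ to a nonconstant solution to $\Delta w=F(\D w)$ in $\R^n$, contradicting Lemma \ref{bern}.
\end{proof}

\subsection{The critical solution}
We need a solution whose gradient does not decay faster than on the model cone.

\begin{proposition}\label{exist}
There are $s>0$ and a solution $u$ to \eqref{pb} such that
\begin{equation}\label{decay}
|\D u|\leq C(1+r)^{-a}\qquad\text{and}\qquad\limsup_{r\to+\infty}\,r^a|\D u|>0\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: approximate problems.} Let $U_1\Subset U_2\Subset\cdots$ be smooth bounded domains exhausting $M$, with $\{O\}\cup\supp\phi\subset U_1$. Let $M_j$ be a closed Riemannian manifold containing $\overline{U}_{j+1}$ isometrically, and let $f_j\geq0$ be a smooth function on $M_j$ with zero set $\overline U_j$. We claim that, for every $\Lambda\geq0$, there is a pair $(u,s)$ solving
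\begin{equation}\label{approx}
\Delta u=F(\D u)+s\,\sigma_\Sigma-\Lambda f_j\quad\text{on }M_j,\qquad w(O)=0.
\end{equation}

We first bound $s$. Write $F(\D u)=\langle X,\D u\rangle$ with $X$ bounded. If $s<0$, then $u$ is a weak supersolution of $\Delta-\langle X,\D\,\cdot\rangle$ on a closed manifold. By the strong maximum principle \cite[Theorem 8.19]{GT} it is constant, which is incompatible with \eqref{jump}. Thus $s\geq0$. Next, fix a nonnegative $\eta\in C_c^\infty(U_1)$ equal to $1$ on $\Sigma$, and test \eqref{approx} with $\eta^{n/2}$. Since $n/2$ is the conjugate exponent of $\beta$, Young's inequality gives
\[
s\,|\Sigma|=-\frac n2\int\Big(\eta^{\frac n2-1}\langle\D\eta,\D u\rangle+\eta^{\frac n2}|\D u|^\beta\Big)\dd\mu\leq C\int|\D\eta|^{\frac n2}\dd\mu\,.
\]
So $s$ is bounded independently of $j$ and $\Lambda$.

The set of $\Lambda\geq0$ for which \eqref{approx} is solvable contains $0$, and it is closed by Lemma \ref{local}. To see that it is open, fix $q>n$ and regard \eqref{pbw} as the zero set of a $C^1$ map
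\[
\{w\in W^{2,q}(M_j):w(O)=0\}\times\R\longrightarrow L^q(M_j).
\]
Its differential is a compact perturbation of the isomorphism $(\dot w,\dot s)\mapsto\Delta\dot w+\dot s$, so it has index zero. If $(\dot w,\dot s)$ lies in the kernel, then $\dot u=\dot w+\dot s\phi$ solves
\[
\Delta\dot u-\langle F'(\D u),\D\dot u\rangle=\dot s\,\sigma_\Sigma.
\]
The right hand side has a sign, so $\dot u$ is constant. Hence $\dot s=0$ and $\dot w=0$. The Implicit Function Theorem proves the claim.

Denote a solution to \eqref{approx} by $u_{j,\Lambda}$. Since $f_j=0$ on $U_j$, Lemma \ref{local} lets us pass to the limit, first along a sequence $\Lambda\to\infty$ and then along a sequence $j\to\infty$. We obtain a solution $u$ to \eqref{pb} with $s\geq0$. The upper bound in \eqref{decay} follows from Lemma \ref{bern}, applied on $B(x,r(x)/2)$ for $r(x)$ large.

\emph{Step 2: a maximality property.} Let $K$ be a compact set containing $\Sigma$ in its interior, and let $v\in C^2(M\setminus\Sigma)$ satisfy $\Delta v\geq F(\D v)$ in $M\setminus K$. We claim that
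\begin{equation}\label{maximal}
v-u\leq\max_{\pa K}\,(v-u)\qquad\text{in }M\setminus K.
\end{equation}
Take $j$ with $K\subset U_j$, and $\chi\in C^\infty_c(U_{j+1})$ equal to $1$ in a neighbourhood of $\overline U_j$. Outside this neighbourhood $f_j$ has a positive lower bound. Hence, for $\Lambda$ large,
\[
\Delta(\chi v)\geq F(\D(\chi v))-\Lambda f_j\qquad\text{in }M_j\setminus K.
\]
Then $\chi v-u_{j,\Lambda}$ is a subsolution of a linear equation with bounded drift in $M_j\setminus K$, and it attains its maximum on $\pa K$. Passing to the limit gives \eqref{maximal}.

\emph{Step 3: the lower bound.} Let $f$ be a smooth positive function comparable to $(1+r)^{1/2-n}$, and let $\psi=-\int G(\cdot,y)f(y)\dd\mu(y)$, with $G$ normalised so that $\Delta\psi=f$. Split the integral into the regions $\{r(y)<r/2\}$, $\{d(\cdot,y)<r/2\}$ and the rest. By (B) and the volume bounds,
\[
-C(1+r)^{5/2-n}\leq\psi<0,\qquad|\D\psi|\leq C(1+r)^{3/2-n}.
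\]
In particular $\psi\to0$ at infinity, $|\D\psi|=o(r^{-a})$ and $|\D\psi|\leq C(1+r)f$. Suppose that $|\D u|=o(r^{-a})$. Then
\[
F(\D u+\D\psi)-F(\D u)\leq C\big(|\D u|+|\D\psi|\big)^{1/a}|\D\psi|=o(f).
\]
So $v=u+\psi$ is admissible in Step 2 for a large $K$. This gives $\psi\leq\max_{\pa K}\psi<0$ outside $K$, a contradiction. We have proved \eqref{decay}. Finally $s>0$, since otherwise $u$ would be constant by Lemma \ref{bern}.
\end{proof}

\section{Proof of the Fundamental Integral Inequality}\label{sec:fund}

From now on $(u,s)$ is given by Proposition \ref{exist}. We denote the left hand side of \eqref{fundf} by $\mathcal Q$. We set $e=\D u/|\D u|$, and let $e$ be any unit vector at critical points.

\subsection{A Bochner-type identity}
On $M\setminus\Sigma$, consider the $C^1$ vector fields
\[
Z=\D\D u(\D u)-\Delta u\,\D u,\qquad Y=Z+(n-2)|\D u|^\beta\D u.
\]

\begin{lemma}\label{boch}
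In $M\setminus\Sigma$ we have
\begin{equation}\label{divY}
\dive Y=|\E|^2+\ric(\D u,\D u).
\end{equation}
Moreover, where $\D u\neq0$,
\begin{equation}\label{Ee}
\D|\D u|+a|\D u|^\beta e=\E(e),\qquad Y+|\D u|^{\beta+1}e=|\D u|\,\E(e).
\end{equation}
\end{lemma}

\begin{proof}
For every $C^3$ function, Bochner's formula reads
\begin{equation}\label{divZ}
\dive Z=|\D\D u|^2-(\Delta u)^2+\ric(\D u,\D u).
\end{equation}
Also, $\dive(|\D u|^\beta\D u)=|\D u|^\beta(\Delta u+\beta\,\D\D u(e,e))$. Using $\Delta u=\frac n2|\D u|^\beta$ and $(n-2)\beta=n$, we get
\[
\dive Y-\ric(\D u,\D u)=|\D\D u|^2+n|\D u|^\beta\,\D\D u(e,e)+\Big(\frac{n^2}4-n\Big)|\D u|^{2\beta}.
\]
Expanding the square of \eqref{defE} gives the same expression. The identities \eqref{Ee} follow from $\D|\D u|=\D\D u(e)$ and the equation.
\end{proof}

\begin{remark}
For $n=4$ the function ${\rm e}^{-2u}$ is harmonic off $\Sigma$, and $\E$ is a multiple of the trace-free Hessian of ${\rm e}^{2u}$. In this case \eqref{divY} is one of the identities behind the monotonicity formulas of \cite{Col,AFM}.
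\end{remark}

\subsection{Integration across the hypersurface}

\begin{lemma}\label{across}
For every compactly supported Lipschitz function $\chi$ equal to $1$ near $\Sigma$,
\begin{equation}\label{acrossf}
\mathcal Q=\int_{M\setminus\Sigma}\Big(\chi\dive Y+\langle Y,\D\chi\rangle\Big)\dd\mu\,.
\end{equation}
Moreover, $\E\in L^2(M)$.
\end{lemma}

\begin{proof}
Consider first any function of the form $u=w+s\phi$ with $w$ smooth. It is smooth up to $\Sigma$ from either side. If ${\rm h}$ is the second fundamental form, on either side we have
\[
\langle Z,\nu\rangle=\langle\D^Tu_\nu,\D^Tu\rangle-{\rm h}(\D^Tu,\D^Tu)-u_\nu\Delta_\Sigma u-\HH\,u_\nu^2.
\]
The jump of $u_\nu$ is the constant $s$, so $\jump{\langle Z,\nu\rangle}=-s\Delta_\Sigma u-\jump{\HH u_\nu^2}$. The first term integrates to zero. The Divergence Theorem and \eqref{divZ} then give
\[
\int_{M\setminus\Sigma}\Big(\chi\big(|\D\D u|^2-(\Delta u)^2+\ric(\D u,\D u)\big)+\langle Z,\D\chi\rangle\Big)\dd\mu=\int_\Sigma\jump{\HH u_\nu^2}\dd\sigma.
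\]
Both sides are continuous with respect to $W^{2,q}_{\rm loc}$ convergence of $w$, for $q>n$. So the identity holds for our solution. The field $|\D u|^\beta\D u$ is of class $W^{1,q}$ up to $\Sigma$ from either side, and applying the Divergence Theorem to it completes the proof of \eqref{acrossf}.

Now take $\chi=\eta^2$, where $\eta=1$ on $B(O,R)$, $\eta=0$ outside $B(O,2R)$ and $|\D\eta|\leq1/R$. By \eqref{Ee}, $|Y|\leq|\D u||\E|+|\D u|^{\beta+1}$. Therefore
\[
\frac12\int\eta^2|\E|^2\dd\mu\leq\mathcal Q+2\int\Big(|\D\eta|^2|\D u|^2+|\D\eta|\,|\D u|^{\beta+1}\Big)\dd\mu.
\]
By \eqref{decay}, the last integrand is $O(R^{-n})$ and is supported in $B(O,2R)$. So the right hand side stays bounded as $R\to\infty$.
\end{proof}

\subsection{Asymptotics for $\D u$}
We do not have a pointwise expansion of $\D u$ at infinity. Instead, we estimate the volumes of the superlevel sets of $|\D u|$, and use these sets to build the cut-off functions in \eqref{acrossf}.

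Fix $\phi_1\in C^\infty_c(M)$ with $0\leq\phi_1\leq1$ and $\phi_1=1$ near $\Sigma$, and set
\[
v=(1-\phi_1)|\D u|+\phi_1.
\]
The function $v$ is locally Lipschitz, and $|\D u|\leq v$ on $\{v<1\}$. Let $\RR=|\E|+C\,\mathbf 1_{\supp\phi_1}$, with $C$ large. Then $\RR\in L^2(M)$, and \eqref{Ee} gives
\begin{equation}\label{err}
|\D v+av^\beta e|\leq\RR,\qquad|Y+v^{\beta+1}e|\leq v\,\RR\qquad\text{a.e. on }\{0<v<1\}.
\end{equation}
For $0<\tau<1$, define $\varrho(\tau)$ and $\omega(\tau)$ by
\[
|\{v\geq\tau\}|=\frac\Theta n\,\varrho(\tau)^n,\qquad\omega(\tau)^2=\int_{\{0<v\leq\tau\}}\RR^2\dd\mu.
\]
Then $\omega(\tau)\to0$ as $\tau\to0$. By \eqref{decay}, the sets $\{v\geq\tau\}$ are compact and
\begin{equation}\label{volup}
|\{v\geq\tau\}|\leq C\tau^{-2\beta}.
\end{equation}

\begin{lemma}\label{volume}
There is a sequence $\tau_j\to0$ such that, for every $y\in(0,1)$,
\begin{equation}\label{vollow}
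\liminf_{j\to\infty}\,\tau_j^{1/a}\varrho(y\tau_j)\geq y^{-1/a}-1.
\end{equation}
\end{lemma}

\begin{proof}
We start with a rough bound. By \eqref{decay}, there are $\delta>0$ and points $x_j$ with $r_j=r(x_j)\to\infty$ and $|\D u|(x_j)\geq\delta r_j^{-a}$. On $B_j=B(x_j,r_j/2)$ we have $|\D u|\leq Cr_j^{-a}$, and Bochner's formula gives
\[
\Delta|\D u|^2\geq2|\D\D u|^2-n\beta|\D u|^\beta|\D\D u|\geq-C|\D u|^{2\beta}\geq-C_1^2\,r_j^{-2}|\D u|^2.
\]
So ${\rm e}^{C_1t/r_j}|\D u|^2$ is subharmonic on $B_j\times\R$, where $t$ is the coordinate on $\R$. By (C), the average of $|\D u|^2$ on $B_j$ is at least $cr_j^{-2a}$. In view of the upper bound, $|\D u|\geq c'r_j^{-a}$ on a definite fraction of $B_j$. Setting $\tau_j=c'r_j^{-a}$, we obtain
\begin{equation}\label{rough}
\varrho(\tau_j)\geq c''\tau_j^{-1/a}.
\end{equation}

Now let $A_j=\{y\tau_j\leq v<\tau_j\}$. By the coarea formula and (A),
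\[
\int_{A_j}\frac{v^{-\beta}|\D v|}{\Theta\varrho(v)^m}\dd\mu\geq\int_{y\tau_j}^{\tau_j}\tau^{-\beta}\dd\tau=a\,\tau_j^{-1/a}\big(y^{-1/a}-1\big).
\]
We bound the left hand side using $|\D v|\leq av^\beta+\RR$. For each $R>0$, the set where $\varrho(v)\leq R$ is an increasing union of superlevel sets of volume at most $\Theta R^n/n$, so it obeys the same bound. The layer cake formula then gives
\[
\int_{A_j}\frac{\dd\mu}{\Theta\varrho(v)^m}\leq\int_0^{\varrho(y\tau_j)}\frac{\Theta R^m}{\Theta R^m}\dd R=\varrho(y\tau_j).
\]
For the remaining term, \eqref{volup}, \eqref{rough} and the Cauchy--Schwarz inequality give
\[
\int_{A_j}\frac{v^{-\beta}\RR}{\Theta\varrho(v)^m}\dd\mu\leq C(y)\,\tau_j^{-\beta}\,\tau_j^{\beta+1}\,\omega(\tau_j)\,\tau_j^{-\beta}=o\big(\tau_j^{-1/a}\big).
\]
These three estimates prove \eqref{vollow}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{fund}}
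Fix $\delta\in(0,1/2)$, and use in \eqref{acrossf} the functions
\[
\chi_j=\min\Big\{1,\Big(\frac v{\delta\tau_j}-1\Big)_+\Big\}.
\]
They converge to $1$ on $\{v>0\}$. On $\{v=0\}$ we have $\D u=0$, hence $\dive Y=0$ almost everywhere. Since $\dive Y\geq0$, Fatou's Lemma gives
\begin{equation}\label{bulk}
\liminf_{j\to\infty}\int_{M\setminus\Sigma}\chi_j\dive Y\dd\mu\geq\int_{M\setminus\Sigma}\dive Y\dd\mu.
\end{equation}

By \eqref{err} we have $|\D v|\leq av^\beta+\RR$ and $-\langle e,\D v\rangle\geq av^\beta-\RR\geq|\D v|-2\RR$. Therefore
\[
\langle Y,\D v\rangle\geq v^{\beta+1}|\D v|-(a+2)v^{\beta+1}\RR-v\RR^2.
\]
We integrate over $\{\delta\tau_j<v<2\delta\tau_j\}$ and divide by $\delta\tau_j$. By \eqref{volup}, the last two terms contribute $O(\omega(\tau_j)+\omega(\tau_j)^2)$. For the first we use the coarea formula and (A). Recalling that $\beta+1=m/a$, we get
\[
\int\langle Y,\D\chi_j\rangle\dd\mu\geq\frac\Theta\delta\int_\delta^{2\delta}y^{m/a}\big(\tau_j^{1/a}\varrho(y\tau_j)\big)^m\dd y-o(1).
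\]
By Lemma \ref{volume} and Fatou's Lemma, the lower limit of the right hand side is at least $\Theta(1-(2\delta)^{1/a})^m$. We add this to \eqref{bulk} and let $\delta\to0$. In view of \eqref{divY}, the result is \eqref{fundf}.\qed

\section{Proof of the $L^p$ Willmore-type inequalities}\label{sec:main}

\subsection{Pointwise estimates on the hypersurface}
By \eqref{jump}, the outer and inner traces of $u_\nu$ can be written as $s(z+1)/2$ and $s(z-1)/2$, for a continuous function $z$ on $\Sigma$. In particular $\jump{u_\nu^2}=s^2z$. Set
\[
\Phi(z)=\Big|\frac{z+1}2\Big|^\beta\,\frac{z+1}2-\Big|\frac{z-1}2\Big|^\beta\,\frac{z-1}2\,.
\]

\begin{lemma}\label{tang}
On $\Sigma$ we have $\jump{|\D u|^\beta u_\nu}\geq s^{\beta+1}\Phi(z)$, with equality only where $\D^Tu=0$.
\end{lemma}

\begin{proof}
Let $J(x,T)=(x^2+T)^{\beta/2}x$, so that $|\D u|^\beta u_\nu=J(u_\nu,|\D^Tu|^2)$. For $T>0$,
\[
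\pa_T\pa_xJ=\frac\beta2\,(x^2+T)^{\beta/2-2}\big((\beta-1)x^2+T\big)>0.
\]
So the increment of $J$ over a fixed $x$-interval is strictly increasing in $T$.
\end{proof}

The value of $p_n$ comes from the next lemma.

\begin{lemma}\label{elem}
Let $p=p_n$ and $p'=p/(p-1)$. For every $z\in\R$,
\begin{equation}\label{elemf}
(n-2)\,\Phi(z)\geq\frac m{p'}\,|z|^{p'}+\frac mp-1.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are even, and they agree at $z=1$. Assume $z\geq0$.

\emph{Case $n=3$.} We must show $\Phi(z)\geq\frac78z^{16/7}+\frac18$. For $z\leq1$ we have $\Phi=(1+6z^2+z^4)/8$, and $\frac67z^2+\frac17z^4\geq z^{16/7}$ by the arithmetic-geometric mean inequality. For $z\geq1$ we have $\Phi'=(1+3z^2)/2\geq2z^{3/2}\geq2z^{9/7}$, and $2z^{9/7}$ is the derivative of the right hand side.

\emph{Case $n\geq4$.} Here $p'=\beta\in(1,2]$. The derivative of the difference of the two sides of \eqref{elemf} is $m\Psi$, where
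\[
\Psi(z)=\Big(\frac{z+1}2\Big)^\beta-\Big|\frac{z-1}2\Big|^\beta-z^{\beta-1}.
\]
It suffices to prove that $\Psi\leq0$ on $[0,1]$ and $\Psi\geq0$ on $[1,\infty)$. For $\beta=2$ we have $\Psi\equiv0$, so let $\beta<2$. For $z\geq1$,
\[
z^{1-\beta}\Psi(z)=\beta\int_{-1/2}^{1/2}\Big(\frac12+\frac\xi z\Big)^{\beta-1}\dd\xi-1.
\]
This vanishes at $z=1$, and it is nondecreasing because the power $\beta-1$ is concave. On $(0,1)$,
\[
\frac{\Psi''(z)}{\beta-1}=\frac\beta4\bigg(\Big(\frac{1+z}2\Big)^{\beta-2}-\Big(\frac{1-z}2\Big)^{\beta-2}\bigg)+(2-\beta)z^{\beta-3}
\]
decreases from $+\infty$ to $-\infty$. So $\Psi$ is convex on some $[0,z_0]$ and concave on $[z_0,1]$. Since $\Psi(1)=0$ and $\Psi'(1)=1-\beta/2>0$, we have $\Psi\leq0$ on $[z_0,1]$. Since $\Psi(0)=0$, convexity gives the same on $[0,z_0]$.
\end{proof}

\subsection{Final steps of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
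Recall that \eqref{Lp} is a lower bound, independent of $p$, for the $L^p$ average of $|\HH|$. So both the inequality and the analysis of equality reduce to the case $p=p_n$.

Define $R>0$ by $s=R^{-a}$, so that $s^2=R^{1-m}$ and $s^{\beta+1}=R^{-m}$. Multiplying \eqref{fundf} by $R^m$ and using Lemma \ref{tang}, we find
\[
\int_\Sigma\big(R\,\HH z-(n-2)\Phi(z)\big)\dd\sigma\geq\Theta R^m.
\]
By Young's inequality,
\begin{equation}\label{young}
R\,\HH z\leq\frac mp\,\Big|\frac{R\,\HH}m\Big|^p+\frac m{p'}\,|z|^{p'}.
\end{equation}
Together with Lemma \ref{elem}, this yields
\[
\int_\Sigma\Big|\frac\HH m\Big|^p\dd\sigma\geq\frac pm\,\Theta R^{m-p}+\Big(1-\frac pm\Big)|\Sigma|\,R^{-p}\geq\Theta^{p/m}|\Sigma|^{1-p/m}.
\]
The last step is the weighted arithmetic-geometric mean inequality, which applies because $p<m$. This proves \eqref{Lp}.

Suppose that equality holds. Then $\E=0$ off $\Sigma$, $\D^Tu=0$ on $\Sigma$, and equality holds in \eqref{young}, that is, $R\,\HH/m=|z|^{p'-2}z$. Since $\E=0$, the Hessian of $u$ is a continuous function of $\D u$. So $u$ is $C^2$ up to $\Sigma$ from either side. As $\D u$ is normal to $\Sigma$, for every tangent vector $X$ we get from \eqref{defE}
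\[
X(u_\nu)=\D\D u(X,\nu)+\langle\D u,\D_X\nu\rangle=0.
\]
Hence $z$, and therefore $\HH$, is constant on each component $\Sigma_i$ of $\Sigma$. By (D), $|\HH/m|^m|\Sigma_i|\geq\Theta$ on $\Sigma_i$. It follows that
\[
\Theta^{p/m}|\Sigma|^{1-p/m}=\int_\Sigma\Big|\frac\HH m\Big|^p\dd\sigma\geq\Theta^{p/m}\sum_i|\Sigma_i|^{1-p/m}.
\]
This forces $\Sigma$ to be connected and to realise equality in \eqref{will}. By \cite[Theorem 1.1]{AFM}, $M\setminus\Omega$ is the cone \eqref{cone}. Conversely, in that case $\HH=m/r_0$ and equality holds for every $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
The inequality is \eqref{Lp} with $n=4$ and $p=2$. Along the flow $\Sigma_t$, it gives
\[
\frac{\rm d}{{\rm d}t}|\Sigma_t|^{2/3}=-\frac23|\Sigma_t|^{-1/3}\int_{\Sigma_t}\HH^2\dd\sigma\leq-6\,\Theta^{2/3}.
\]
Since $|\Sigma_0|^{2/3}=\Theta^{2/3}r_0^2$, the bound on the existence time follows.
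\end{proof}

\section{Proof of the failure for small exponents}\label{sec:fail}

We keep the notation $m=n-1$ and $\Theta=\AVR|\Sf^{n-1}|$, but all other symbols are introduced anew. The construction depends on a small parameter $\ep$ and a large parameter $L$. The first is fixed once and for all, independently of $n$. The second tends to infinity with $n$ fixed.

\subsection{Large spheres and a model neck}
Fix a smooth odd function $b_\infty$ with
\[
b_\infty'(0)=1,\qquad b_\infty''<0\ \text{ on }(0,3),\qquad b_\infty'=1/2\ \text{ on }[3,\infty).
\]
For $L$ large, define $\ell$ by $b_\infty(\ell)=\pi L/2$, and let $b=L\sin(b_\infty/L)$ on $[0,\ell]$. Doubling
\[
k=\dd x^2+b(x)^2g_{\Sf^2}
\]
across $x=\ell$ gives a smooth metric on $\Sf^3$. We regard $x\in[0,\ell]$ as a function on $\Sf^3$, symmetric about the equator. The function $b$ is increasing, satisfies $x/\pi\leq b\leq x$, and converges smoothly to $b_\infty$ on compact sets as $L\to\infty$. Both $\ell/L$ and $V/L^3$, where $V=\int_0^\ell b^2\dd x$, stay between positive constants. The sectional curvatures satisfy $-b''/b\geq1/(4L^2)$ and $(1-b'^2)/b^2\geq1/L^2$. Thus
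\begin{equation}\label{rick}
\ric_k\geq\frac k{2L^2}\ \text{ on }\Sf^3,\qquad\ric_k\geq c_1k\ \text{ on }\{1/2\leq x\leq2\},
\end{equation}
with $c_1>0$ independent of $L$.

In the metric $\dd t^2+\dd x^2+b_\infty^2g_{\Sf^2}$, the profile curve of a rotationally symmetric minimal hypersurface has $b_\infty^2\dot t$ constant. Here and below, dots denote derivatives with respect to arclength. Let $\Gamma_0$ be the part in $\{x\leq2\}$ of the profile through $(t,x)=(0,1)$ with $\dot t=1$. Along $\Gamma_0$ we have $b_\infty^2\dot t=P_0:=b_\infty(1)^2$ and $x\geq1$, and both ends meet $\{x=2\}$ transversally. Fix $P_1\in(P_0,b_\infty(2)^2)$. Since $b\geq\max\{b(2),x/\pi\}$ on $[2,\ell]$, we can fix $T$ such that
\begin{equation}\label{defT}
T>1+\max_{\Gamma_0}|t|+\int_2^\ell\frac{P_1\dd x}{\sqrt{b^4-P_1^2}}\qquad\text{for all large }L.
\end{equation}

\subsection{The ambient metric}
We fix smooth functions $f,\alpha,\psi,\vartheta$ of $t\in[-T-3,\infty)$, and $\zeta$ of $x$, as follows.
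\begin{itemize}
\item $f=\sin(t+T+3)$ near $-T-3$, $f''<0$ on $(-T-3,-T)$, $|f''|$ is nonincreasing on $[-T-1,-T]$, and $f$ is constant on $[-T,\infty)$.
\item $\alpha$ is supported in $(-T-1,T+1)$, and $\alpha(t)=t$ on $[-T,T]$.
\item $\psi=0$ for $|t|\geq T+2$, $\psi''$ is nonincreasing on $[-T-1,\infty)$, and $\psi''(T+1)\geq1$.
\item $\vartheta=0$ for $t\leq-T-2$, and $\vartheta(t)=t$ for $t\geq-T-1$.
\item $\zeta$ is supported in $(1/2,2)$, $0\leq\zeta\leq1$, and $\zeta(1)=1$.
\end{itemize}
By the monotonicity assumptions,
\begin{equation}\label{domin}
0\leq f'\leq|f''|,\qquad|\psi'|+\psi'^2+\alpha'^2\leq C\psi''\qquad\text{on }[-T-1,\infty).
\end{equation}
The metric $\dd t^2+f^2g_{\Sf^2}$ is a capped half cylinder, smooth on $\R^3$. Given $K,\ep,\lambda\geq0$, define on $N=\Sf^3\times\Sf^2\times\Sf^{n-6}$ the metrics
\[
\gamma_t=A^2\dd x^2+B^2g_{\Sf^2}+f^2g_{\Sf^2}+g_{\Sf^{n-6}},\qquad A={\rm e}^{\ep\zeta^2\alpha},\quad B^2=b^2{\rm e}^{-\ep\zeta^2\alpha-K\ep^2\zeta^2\psi},
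\]
and set
\[
g_\lambda=\dd t^2+\rho(t)^2\gamma_t,\qquad\rho=1+\lambda\vartheta.
\]
For small $\lambda$ this is a smooth complete metric on $\R^3\times\Sf^3\times\Sf^{n-6}$. For $t\geq T+2$ the metric $\gamma_t=\gamma$ does not depend on $t$. If $\lambda>0$, this region is a truncated cone, and
\begin{equation}\label{avr}
\Theta=\lambda^m|N|.
\end{equation}
Here $|N|$ is the volume of $\gamma$, which is $V$ times a constant independent of $L$.

\begin{lemma}\label{ricci}
There are absolute constants $K,\ep_0>0$ with the following property. Given $\ep\in(0,\ep_0]$, $n\geq8$ and $\Lambda>0$, the metric $g_\lambda$ has $\ric\geq0$ whenever $L$ is large enough and $0\leq\lambda\leq\Lambda L^{-3}$.
\end{lemma}

\begin{proof}
For a metric $\dd t^2+\gamma_t$, let $S=\frac12\gamma_t^{-1}\pa_t\gamma_t$ be the shape operator of the slices. For $X$ tangent to a slice, the Riccati, Codazzi and Gauss equations give
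\begin{equation}\label{gauss}
\begin{gathered}
\ric(\pa_t,\pa_t)=-\tr S'-\tr S^2,\qquad\ric(\pa_t,X)=(\dive S-{\rm d}\tr S)(X),\\
\ric(X,X)=\ric_{\gamma_t}(X,X)-\gamma_t\big((S'+(\tr S)S)X,X\big).
\end{gathered}
\end{equation}

\emph{Step 1: $\lambda=0$.} The round factor $\Sf^{n-6}$ splits off and has $\ric\geq1$, so the constants in this step do not depend on $n$. Assume $K\ep\leq1$, and let $W=\{1/2\leq x\leq2,\ |t|\leq T+2\}$. Outside $W$, the metric $g_0$ is the product of the capped cylinder, of $k$ and of the round sphere. On $W$ it differs from this product by $O(\ep)$ in $C^2$, uniformly in $K$ and $L$. By \eqref{rick}, there is $c_2>0$ such that, for small $\ep$, we have $\ric\geq c_2$ on vectors tangent to the slices in $W$, and on all vectors in $W\cap\{t\leq-T-1\}$.

The eigenvalues of $S$ on $\Sf^3\times\Sf^2$ are
\[
\ep\zeta^2\alpha',\qquad-\tfrac12\zeta^2(\ep\alpha'+K\ep^2\psi')\ \text{ (twice)},\qquad f'/f\ \text{ (twice)}.
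\]
In particular,
\begin{equation}\label{trS}
\tr S=2f'/f-K\ep^2\zeta^2\psi'.
\end{equation}
The eigenvalue $f'/f$ does not contribute to $\ric(\pa_t,X)$. So, on $W\cap\{t\geq-T-1\}$, \eqref{domin} and \eqref{gauss} give
\[
\ric(\pa_t,\pa_t)\geq2|f''|/f+(K-C)\,\ep^2\zeta^2\psi'',\qquad|\ric(\pa_t,X)|^2\leq C\ep^2\zeta^2\psi''\,|X|^2,
\]
with $C$ independent of $K$, $\ep$ and $L$. We fix $K>C+2C/c_2$, and then $\ep_0$ small. The mixed term can now be absorbed. Let $Q=1$ for $t<-T-1$, and $Q=|f''|+\zeta^2\psi''$ for $t\geq-T-1$. For some $c_3=c_3(\ep)>0$, we conclude that
\begin{equation}\label{ric0}
\ric_{g_0}(\xi\pa_t+X,\xi\pa_t+X)\geq c_3\big(Q\,\xi^2+L^{-2}|X|^2\big)\qquad\text{on }\{t\geq-T-2\}.
\end{equation}

\emph{Step 2: $\lambda>0$.} For $t\leq-T-2$, $g_\lambda$ is a product of metrics with $\ric\geq0$. For $t\geq T+2$ it is a cone, and $\ric_\gamma\geq cL^{-2}\gamma\geq(m-1)\lambda^2\gamma$ for large $L$. In between, passing from $g_0$ to $g_\lambda$ replaces $S$ by $S+(\rho'/\rho)\,{\rm Id}$. By \eqref{gauss}, $\ric(\pa_t,X)$ is unchanged, $\ric(X,X)$ changes by $O(\lambda)|X|^2$, and $\ric(\pa_t,\pa_t)$ changes by
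\[
-m\,\frac{\rho''}\rho-2\,\frac{\rho'}\rho\,\tr S=O(\lambda Q).
\]
The last estimate follows from \eqref{domin} and \eqref{trS}, since $\rho''=0$ for $t\geq-T-1$. As $\lambda=o(L^{-2})$, all these changes are absorbed by \eqref{ric0}.
\end{proof}

\subsection{The hypersurface}
A curve in the slab $\{|t|\leq T\}$ of the $(t,x)$-plane generates a hypersurface, by taking its product with $\Sf^2\times\Sf^2\times\Sf^{n-6}$. We parametrise the curve by arclength for $\dd t^2+A^2\dd x^2$. Let $\HH_0$ be the mean curvature in $g_0$ with respect to the normal $\nu=A\dot x\,\pa_t-A^{-1}\dot t\,\pa_x$. Prescribing $\HH_0$ amounts to a regular second order ODE for the curve.

Consider the flux $P=B^2\dot t$. In the slab, $f$ is constant and $\alpha'=1$. By \eqref{trS}, the tangential divergence of $\pa_t$ is $\tr S-\langle S\nu,\nu\rangle=-K\ep^2\zeta^2\psi'-\ep\zeta^2\dot t^2$. The first variation formula, applied to multiples of $\pa_t$, then gives
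\begin{equation}\label{flux}
\dot P=-B^2\big(\ep\zeta^2\dot t^2+K\ep^2\zeta^2\psi'+\HH_0A\dot x\big).
\end{equation}

Take first $b=b_\infty$ and $\HH_0=0$. Let $\Gamma_\ep$ be the solution through $(0,1)$ with $\dot t=1$, stopped at $\{x=2\}$. Let $P_+$ and $P_-$ be the values of $P$ at its upper and lower ends. As $\ep\to0$, the arc $\Gamma_\ep$ converges smoothly to $\Gamma_0$, and \eqref{flux} gives
\[
P_--P_+=\ep\int_{\Gamma_0}b_\infty^2\zeta^2\dot t^2+O(\ep^2).
\]
The integral is positive. We now fix $\ep\leq\ep_0$ so small that $0<P_+<P_-<P_1$, and that along $\Gamma_\ep$ we have $\dot t>0$, $x>1/2$ and $|t|<\max_{\Gamma_0}|t|+1$. Then
\begin{equation}\label{kappa}
\kappa=P_+/P_-\in(0,1)
\end{equation}
is an absolute constant.

We return to finite $L$, and set $\mu=L^{-3}\log L$. Let $\chi(x)\in[0,1]$ be a smooth function with $\chi=0$ for $x\leq2$ and $\chi=1$ for $x\geq3$. Starting from $(0,1)$ with $\dot t=1$, we solve
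\begin{equation}\label{presc}
\HH_0=\mu b^{-2}+h_\pm\chi(x),
\end{equation}
with a constant $h_+$ on the upper branch and a constant $h_-$ on the lower branch. The part in $\{x\leq2\}$ does not depend on $h_\pm$, and converges smoothly to $\Gamma_\ep$ as $L\to\infty$. For $x\geq2$, equation \eqref{flux} becomes
\[
{\rm d}P/{\rm d}x=-\mu-h_\pm\chi b^2
\]
on either branch. We choose $h_\pm$ so that $P$ vanishes at $x=\ell$. Since $\mu\ell\to0$,
\begin{equation}\label{hpm}
h_\pm V\longrightarrow P_\pm\qquad\text{as }L\to\infty.
\end{equation}
In particular $h_\pm>0$, and $0<P<P_1$ for $2\leq x<\ell$. There the two branches are graphs $t=t_\pm(x)$, with
\begin{equation}\label{slope}
t_\pm'=\pm\frac P{\sqrt{b^4-P^2}}\,,\qquad|t_\pm'|+|t_\pm''|\leq Cb^{-2}.
\end{equation}

By \eqref{defT}, the whole curve stays in the slab. It is embedded, because $t$ is strictly increasing along it. Near $x=\ell$ the function $b$ is even in $x-\ell$, so $P$ is odd and $t_\pm$ is even. Hence the curve and its reflection across the equator form a smooth closed curve. This generates a smooth connected hypersurface $\Sigma$, which bounds a bounded open set $\Omega$ and has $\nu$ as its exterior normal. We write $\Sigma_\pm=\Sigma\cap\{\pm t\geq0\}$.

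\begin{lemma}\label{mean}
Fix $n\geq8$ and $\Lambda>0$, and let $0<\lambda\leq\Lambda L^{-3}$. As $L\to\infty$, the mean curvature and the area in the metric $g_\lambda$ satisfy
\[
\HH=h_\pm\pm m\lambda+\big(\mu+O(L^{-3})\big)\,b^{-2}\quad\text{on }\Sigma_\pm,\qquad|\Sigma_\pm|=(1+o(1))|N|.
\]
\end{lemma}

\begin{proof}
On $\Sigma\cap\{x\leq2\}$, the area is bounded, $b$ lies between positive constants, and $\HH-\HH_0=O(\lambda)$. On the graphs, with $\rho=1+\lambda t_\pm(x)$, we have
\[
\pm\HH=\frac{m\lambda}{\sqrt{\rho^2+t_\pm'^2}}-\frac1{\rho\,b^2}\bigg(\frac{b^2\,t_\pm'}{\sqrt{\rho^2+t_\pm'^2}}\bigg)'.
\]
By \eqref{slope}, the bound $|t_\pm|\leq T$ and $\lambda=O(b^{-2})$, this gives $\HH=\HH_0\pm m\lambda+O(\lambda b^{-2})$. Now use \eqref{presc}, noting that $h_\pm(1-\chi)=O(L^{-3}b^{-2})$. Finally, the area element of the graphs is $1+O(\lambda+b^{-4})$ times the volume element of $(N,\gamma)$.
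\end{proof}

\subsection{Final steps of the proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Fix $n\geq8$, $p\geq1$ and $\delta\in(0,1]$, and choose
\[
\lambda=\frac{h_-}{m\delta}\,.
\]
By \eqref{hpm}, $\lambda$ is comparable to $L^{-3}$. So $g_\lambda$ has $\ric\geq0$ for large $L$, by Lemma \ref{ricci}. By \eqref{kappa} and \eqref{hpm},
\[
\frac{h_++m\lambda}{m\lambda}\longrightarrow1+\kappa\delta,\qquad\frac{h_--m\lambda}{m\lambda}=\delta-1.
\]
The remainder in Lemma \ref{mean} is negligible in $L^p$, because
\[
\int_\Sigma(\mu b^{-2})^p\dd\sigma\leq C\mu^pL=o\big(\lambda^p|N|\big).
\]
Using \eqref{avr}, we conclude that
\begin{equation}\label{limit}
\lim_{L\to\infty}\frac{\int_\Sigma|\HH/m|^p\dd\sigma}{\Theta^{p/m}\,|\Sigma|^{1-p/m}}=2^{p/m}\cdot\frac{(1+\kappa\delta)^p+(1-\delta)^p}2\,.
\end{equation}

Set $y=(1-\kappa)/2$, $c=y^2/4$ and $n_0=\max\{8,\lceil1/c\rceil\}$. Let $n\geq n_0$.

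For (i), take $p=cn$ and $\delta=y/p$. Then
\[
\frac{(1+\kappa\delta)^p+(1-\delta)^p}2\leq\frac{{\rm e}^{\kappa y}+{\rm e}^{-y}}2={\rm e}^{-y^2}\cosh\frac{(1+\kappa)y}2\leq{\rm e}^{-y^2/2}.
\]
Since $p/m\leq2c=y^2/2$, the limit \eqref{limit} is at most $(2/{\rm e})^{y^2/2}<1$. So \eqref{Lp} fails for $p=cn$ when $L$ is large. By H\"older's inequality, it fails for the same $\Omega$ for all $1\leq p\leq cn$.

For (ii), take $p=1$ and $\delta=1$. The limit \eqref{limit} equals $2^{1/m}(1-y)$, which is less than $1$ because $1/m\leq2c<y$. Moreover $h_--m\lambda=0$, and the term $(\mu+O(L^{-3}))b^{-2}$ in Lemma \ref{mean} is positive for large $L$. Hence $\HH>0$ on all of $\Sigma$.
\end{proof}

Corollary \ref{threshold} follows from Theorem \ref{main} and Theorem \ref{fail}(i).

\end{document}
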